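\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calU}{\mathcal U}
\newcommand{\frakH}{\mathfrak H}
\newcommand{\frakL}{\mathfrak L}
\newcommand{\product}{[\cdot\,,\cdot]}
\newcommand{\hproduct}{(\cdot\,,\cdot)}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
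\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{center}
{\LARGE\bf Bounded perturbations of non-negative operators\\[1ex] in Krein spaces: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Behrndt, Philipp and Trunk showed that a bounded selfadjoint perturbation of an injective non-negative operator without singular critical points in a Krein space is non-negative outside an explicit compact set, and that $\infty$ is not a singular critical point of it. We prove this theorem and its variant for semibounded operators, with the same constants, by a short direct argument. One contour integral turns the perturbed operator into a bounded non-negative operator, whose spectral projections give the required decomposition. Neither the theory of locally definitizable operators nor a regularity criterion for $\infty$ is used.
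\end{abstract}

\noindent{\it Keywords:} Krein space, non-negative operator, bounded perturbation, critical point, non-real spectrum, indefinite weight

\smallskip
\noindent{\it MSC 2020:} 47B50, 46C20, 47A55, 34B24

\section{Introduction}

A differential expression with a weight that changes sign, such as
$$
\sgn(x)\Bigl(-\frac{d^2}{dx^2}+q(x)\Bigr),\qquad x\in\R,
$$
with a bounded real potential $q$, generates an operator $A$ which is selfadjoint in a Krein space. For $q=0$ one obtains a non-negative operator $A_0$, whose spectrum is real. In general $A=A_0+V$ with a bounded operator $V$, and non-real spectrum may occur.

The main theorem of Behrndt, Philipp and Trunk \cite[Theorem 3.1]{BPT13} describes such perturbations abstractly. If $A_0$ is injective and has no singular critical points, then $A_0+V$ splits into a non-negative operator and a bounded operator with spectrum arbitrarily close to an explicit compact set. Moreover, $\infty$ does not become a singular critical point. Results of this kind go back to Langer \cite{L67}; see also \cite{LLMT05,LMM97}.

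The proof in \cite{BPT13} writes $A_0+V$ as an operator matrix and determines the sign types of its real spectrum and the growth of its resolvent. The conclusion is then drawn from Jonas' theory of locally definitizable operators \cite{J03}, which provides a local spectral function and the definitizability of the unbounded part, from a non-negativity criterion of Langer \cite{L82}, and from \'Curgus' criterion for the regularity of $\infty$ \cite{C85}. Philipp \cite{P23} extended the theorem to relatively bounded perturbations. He estimates the resolvent by Schur complements and takes the sign and growth conditions as the definition of local non-negativity, so that the splitting again comes from local spectral theory. The recent account \cite{BPT26} presents both results in the framework of locally definitizable operators.

The purpose of this note is to give a proof without these tools. The idea is to replace $A=A_0+V$ by $Q=\psi(A)$, where $\psi$ vanishes on a vertical strip containing the non-real spectrum and tends to $\pm1$ at $\pm\infty$. The operator $Q$ is defined by one contour integral. It is bounded by the resolvent identity and non-negative by Cauchy's theorem. Hence it has a spectral function, by the classical theorem that is already needed to state the assumptions on $A_0$, and this spectral function splits $A$. Since $\psi$ keeps $+\infty$ and $-\infty$ apart, the unbounded part of $A$ is at once selfadjoint in a Hilbert space, which settles the point $\infty$.

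Several ingredients are borrowed. The operator matrix is the one used in \cite{BPT13}, and so is the integral \eqref{e:sign}, which goes back to Veseli\'c \cite{V72}. Lemma~\ref{l:est} is a variant of the estimates in \cite[Theorem 4.2]{LMM97} and \cite[Theorem 3.5]{BPT13}. Integrating a resolvent across the spectrum against a vanishing factor is a classical device, see, e.g., \cite{LM62}, and non-negative functions of an operator also occur in \cite{J03}. The contribution here is the direct construction of a single such function which yields all assertions, together with the inequality \eqref{e:kappa}, which yields all constants.

Section~\ref{s:pre} contains the definitions and Section~\ref{s:main} the proofs. In Section~\ref{s:app} we return briefly to the above differential operator.

\medskip\noindent
\textbf{Notation:} We write $\R^\pm$ for the open half-axes, $\C^+$ for the open upper half-plane, and $\ol\R$, $\ol\C$ for the one-point compactifications. The symbols $\sigma$, $\sigma_p$ and $\rho$ stand for spectrum, point spectrum and resolvent set. For $\Delta\subset\R$ and $r\ge0$ let $K_r(\Delta):=\{z\in\C:\dist(z,\Delta)\le r\}$.

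\section{Selfadjoint and non-negative operators in Krein spaces}\label{s:pre}

Let $G$ be a bounded and boundedly invertible selfadjoint operator in a Hilbert space $(\calH,\hproduct)$ with norm $\|\cdot\|$. With $\product:=(G\cdot,\cdot)$ the space $\calH$ is a Krein space. If the norm is induced by a fundamental symmetry $J$, then $G=J$. An operator $A$ is {\it selfadjoint in} $(\calH,\product)$ if $GA$ is selfadjoint in $(\calH,\hproduct)$. In this case $\ran(A-\la)^{[\perp]}=\ker(A-\ol\la)$, and therefore
\begin{equation}\label{e:below}
\la\in\rho(A)\quad\text{if neither $\la$ nor $\ol\la$ is an approximate eigenvalue of $A$.}
\end{equation}
Such an operator is {\it non-negative} if $\rho(A)\ne\varnothing$ and $[Af,f]\ge0$ for all $f\in\dom A$.

A non-negative operator $A$ has real spectrum and a {\it spectral function} $E_A$, see \cite{KS66} and \cite[Theorem II.3.1]{L82}. This is a finitely additive, multiplicative map with $E_A(\ol\R)=I$. It assigns a bounded $\product$-selfadjoint projection to each Borel set $\Delta\subset\ol\R$ with $0,\infty\notin\partial\Delta$, and has the following properties.
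\begin{itemize}
\item[(a)] Every bounded operator commuting with the resolvent of $A$ commutes with $E_A(\Delta)$.
\item[(b)] $\sigma(A|E_A(\Delta)\calH)\subset\ol\Delta$.
\item[(c)] If $\Delta$ is a compact subset of $\R^\pm$, then $(E_A(\Delta)\calH,\pm\product)$ is a Hilbert space.
\item[(d)] If $A$ is bounded and $m>\|A\|$, then $E_A([-m,m])=I$.
\end{itemize}
Away from $0$ and $\infty$ it is determined by the resolvent through Stone's formula, as in a Hilbert space. For bounded $A$ the existence of $E_A$ is elementary, see \cite{B83}.

The point $0$ is {\it not a singular critical point} of $A$ if $E_A([t,1])$ and $E_A([-1,-t])$ stay bounded as $t\downarrow0$. The same is said of $\infty$ if $E_A([1,t])$ and $E_A([-t,-1])$ stay bounded as $t\uparrow\infty$.\footnote{This is the standard notion, cf.\ \cite{L82,P23}, and the one used in the proofs of \cite{BPT13}. The wording in \cite[Section 2]{BPT13} mentions only the intervals $[-t,t]$. These do not suffice, as the operator in \cite[Example 3.2]{BPT13} shows.} If both conditions hold and $0\notin\sigma_p(A)$, then the projections $E_\pm:=E_A(\R^\pm)$ exist as strong limits and
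\begin{equation}\label{e:dec}
\calH=\calH_+\,[\dotplus]\,\calH_-,\qquad \calH_\pm:=E_\pm\calH,
\end{equation}
is a fundamental decomposition which reduces $A$, see \cite[Proposition II.5.2 and Theorem II.5.7]{L82}. No other spectral theory in Krein spaces is used in Section~\ref{s:main}.

The following notion is that of \cite[Definition 2.1]{BPT13}.

\begin{definition}\label{d:lnn}
Let $K\subset\C$ be compact and symmetric about $\R$, with $0\in K$ and $\C^+\setminus K$ simply connected. A selfadjoint operator $A$ in $(\calH,\product)$ is {\it non-negative over} $\ol\C\setminus K$ if for every bounded open set $\calU\supset K$ there is a bounded $\product$-selfadjoint projection $E_\infty$ which reduces $A$ such that
\begin{itemize}
\item[(i)] $A_b:=A|(I-E_\infty)\calH$ is bounded and $\sigma(A_b)\subset\ol\calU$;
\item[(ii)] $A_\infty:=A|E_\infty\calH$ is non-negative and $\calU\subset\rho(A_\infty)$.
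\end{itemize}
One calls $\infty$ a singular critical point of $A$ if it is one of $A_\infty$.
\end{definition}

By Stone's formula, the spectral projections of $A_\infty$ for compact intervals outside $\ol\calU$ are determined by the resolvent of $A$. Hence the last convention does not depend on the splitting, and it agrees with the earlier one if $A$ itself is non-negative.

\section{Bounded perturbations of non-negative operators}\label{s:main}

\subsection{The two perturbation theorems}

The results to be proved are \cite[Theorems 3.1 and 3.3]{BPT13}.

\begin{theorem}\label{t:1}
Let the norm of the Krein space $(\calH,\product)$ be induced by a fundamental symmetry $J$. Suppose that $A_0$ is non-negative, that $0\notin\sigma_p(A_0)$, and that neither $0$ nor $\infty$ is a singular critical point of $A_0$. Then
$$
\tau_0:=\frac1\pi\limsup_{n\to\infty}\Bigl\|\int_{1/n}^n\bigl((A_0+it)^{-1}+(A_0-it)^{-1}\bigr)\,dt\Bigr\|
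$$
is finite, and the following holds for every bounded selfadjoint operator $V$ in $(\calH,\product)$.
\begin{itemize}
\item[\rm(i)] If $V$ is non-negative, so is $A_0+V$.
\item[\rm(ii)] Otherwise $A_0+V$ is non-negative over $\ol\C\setminus K_r((-d,d))$ with
$$
r=\frac{1+\tau_0}2\,\|V\|,\qquad d=-\frac{1+\tau_0}2\,\min\sigma(JV).
$$
\end{itemize}
In neither case is $\infty$ a singular critical point of $A_0+V$.
\end{theorem}

\begin{theorem}\label{t:2}
Let $\product=(G\cdot,\cdot)$ be as in Section~\ref{s:pre} and let $\eta>\gamma>0$. Suppose that $A$ is selfadjoint in $(\calH,\product)$, that $[Af,f]\ge-\gamma\|f\|^2$ for $f\in\dom A$, and that
$$
\tau_\eta:=\frac1\pi\limsup_{n\to\infty}\Bigl\|\int_{-n}^n(A+\eta G^{-1}-it)^{-1}\,dt\Bigr\|<\infty .
$$
Then $A$ is non-negative over $\ol\C\setminus K_r((-r,r))$ with $r=\eta\,\frac{1+\tau_\eta}2\,\|G^{-1}\|$, and $\infty$ is not a singular critical point of $A$.
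\end{theorem}

In Section~\ref{ss:aux} we prove the corresponding statement for an operator matrix. In Sections~\ref{ss:p1} and~\ref{ss:p2} the decomposition \eqref{e:dec} for the unperturbed operator reduces both theorems to this case.

\subsection{Auxiliary statements on operator matrices}\label{ss:aux}

Let $\frakH=\frakH_+\oplus\frakH_-$ be a Hilbert space, let $[u,v]:=(u_+,v_+)-(u_-,v_-)$, and let $r,d\ge0$. In this subsection
\begin{equation}\label{e:matrix}
A=\begin{pmatrix}S_+&M\\-M^*&S_-\end{pmatrix},\qquad S_\pm=S_\pm^*,\quad \pm S_\pm\ge-d,\quad\|M\|\le r .
\end{equation}
This operator is selfadjoint in $(\frakH,\product)$. We put $K:=K_r([-d,d])$ and $R(\la):=(A-\la)^{-1}$.

\begin{lemma}\label{l:est}
The non-real spectrum of $A$ lies in $K$. For each $c>d+r$ there is $C>0$ such that for all non-real $\la$ with $|\la|\ge c$ and all $f\in\frakH$
\begin{align}
\|R(\la)\|&\le C\,|\Im\la|^{-1},\label{e:growth}\\
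\pm[R(\la)f,R(\la)f]&\ge-C\,|\la|^{-2}\|f\|^2\qquad\text{if }\pm\Re\la\ge0.\label{e:pos}
\end{align}
\end{lemma}

\begin{proof}
Let $\la\notin K\cup\R$, $\delta:=\dist(\la,K)$, $u\in\dom A$ and $f:=(A-\la)u$. If $\Re\la\ge0$, then $\dist(\la,\sigma(S_-))\ge r+\delta$, and the second row of \eqref{e:matrix} gives
$$
(r+\delta)^2\|u_-\|^2\le\bigl(r\|u_+\|+\|f\|\bigr)^2\le(r+\delta)\bigl(r\|u_+\|^2+\delta^{-1}\|f\|^2\bigr).
$$
If $\Re\la\le0$, the first row gives the same with $u_+$ and $u_-$ interchanged. Inserting $2\|u_\pm\|^2=\|u\|^2\pm[u,u]$ we obtain
\begin{equation}\label{e:key}
\delta\|u\|^2\le\pm(\delta+2r)[u,u]+2\delta^{-1}\|f\|^2\qquad\text{if }\pm\Re\la\ge0 .
\end{equation}
Now $|\Im\la|\,|[u,u]|=|\Im[f,u]|\le\|f\|\|u\|$, so \eqref{e:key} leads to a quadratic inequality for $\|u\|$. As $|\Im\la|\le r+\delta$, it yields
\begin{equation}\label{e:apriori}
\|u\|\le\Bigl(\frac{1+2r/\delta}{|\Im\la|}+\frac{\sqrt2}{\delta}\Bigr)\|f\|\le\frac{3+4r/\delta}{|\Im\la|}\,\|f\|.
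\end{equation}
The same applies to $\ol\la$, so $\la\in\rho(A)$ by \eqref{e:below}. For $|\la|\ge c$ we have $\delta\ge(1-\frac{d+r}c)|\la|$. Thus \eqref{e:apriori} implies \eqref{e:growth}, and \eqref{e:key} implies \eqref{e:pos}.
\end{proof}

The next lemma is the main step. For $c>d+r$ define a function $\psi$ on $\R$ by
$$
\psi(s):=0\quad\text{if }|s|\le c,\qquad\psi(s):=\sgn(s)-c/s\quad\text{if }|s|>c .
$$

\begin{lemma}\label{l:Q}
There is a bounded non-negative operator $Q$ in $(\frakH,\product)$, commuting with the resolvent of $A$, such that for every $\mu\in\R$ and every bounded sequence $(f_n)$ in $\dom A$
\begin{equation}\label{e:map}
(A-\mu)f_n\to0\quad\Longrightarrow\quad(Q-\psi(\mu))f_n\to0 .
\end{equation}
\end{lemma}

\begin{proof}
{\it 1.\ Definition of $Q$:} Let $\varphi(\la):=1-c/\la$ and let $\Gamma$ be the line $c+i\R$, oriented upwards. Closing the contour to the right, we find
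\begin{equation}\label{e:scalar}
\psi(s)=\frac1{2\pi i}\int_\Gamma\varphi(\la)\Bigl(\frac1{s-\la}+\frac1{s+\la}\Bigr)d\la,\qquad s\in\R .
\end{equation}
Accordingly we put $N(\la):=R(\la)+R(-\la)$ and
$$
Qf:=\frac1{2\pi i}\int_\Gamma\varphi(\la)N(\la)f\,d\la,\qquad f\in\dom A .
$$
For $\la=c+it$ we have $|\varphi(\la)|\le\min\{|t|/c,1\}$. Since $N(\la)f=2R(\la)R(-\la)Af$, it follows from \eqref{e:growth} that
\begin{equation}\label{e:major}
\|\varphi(\la)N(\la)f\|\le\min\bigl\{2Cc^{-1}\|f\|,\;2C^2t^{-2}\|Af\|\bigr\}.
\end{equation}
Hence the integral converges absolutely, and $Q$ commutes with the resolvent of $A$. If $(f_n)$ is bounded and $(A-\mu)f_n\to0$, then $(Af_n)$ is bounded and $R(\la)f_n-(\mu-\la)^{-1}f_n\to0$ for all non-real $\la\in\rho(A)$. So \eqref{e:map} follows from \eqref{e:scalar} and \eqref{e:major} by dominated convergence.

\smallskip\noindent
{\it 2.\ $Q$ is bounded:} The operator $S:=S_+\oplus S_-$ is selfadjoint in the Hilbert space $\frakH$. By \eqref{e:scalar} and the spectral theorem, the integral defining $Qf$ equals $\psi(S)f$ when $A$ is replaced by $S$. For $\la=\pm(c+it)$ the difference
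$$
R(\la)-(S-\la)^{-1}=R(\la)(S-A)(S-\la)^{-1}
$$
has norm at most $\min\{(C+1)|t|^{-1},Crt^{-2}\}$, and this is integrable against $|\varphi(c+it)|$. Thus $Q-\psi(S)$ is bounded. As $|\psi|\le1$, the operator $Q$ extends continuously to $\frakH$.

\smallskip\noindent
{\it 3.\ $Q$ is non-negative:} Let $f$ belong to the dense subspace $\dom A^2$ and put
$$
F(\la):=[N(\la)f,f]=2[R(\la)Af,R(-\ol\la)f].
$$
Let $\veps>0$. Since $\la R(\la)g=R(\la)Ag-g$ for $g\in\dom A$, we have $F(\la)=O(|\la|^{-2})$ in the quadrant $\Re\la\ge c$, $\Im\la\ge\veps$. By Cauchy's theorem,
\begin{equation}\label{e:rotate}
\Im\int_c^{c+i\infty}\varphi(\la)F(\la+i\veps)\,d\la=\int_c^\infty\varphi(x)\Im F(x+i\veps)\,dx .
\end{equation}
For $t>0$ the bound \eqref{e:major} also holds with $N(\la+i\veps)$ in place of $N(\la)$, and $F(\ol\la)=\ol{F(\la)}$. Therefore $[Qf,f]$ is real and the left-hand side of \eqref{e:rotate} tends to $\pi[Qf,f]$ as $\veps\downarrow0$. On the other hand, for $\la=x+i\veps$ with $x\ge c$, \eqref{e:pos} gives
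$$
\Im F(\la)=\veps[R(\la)f,R(\la)f]-\veps[R(-\la)f,R(-\la)f]\ge-2C\veps x^{-2}\|f\|^2 .
$$
As $0\le\varphi(x)\le1$, the right-hand side of \eqref{e:rotate} is at least $-2C\veps c^{-1}\|f\|^2$. Hence $[Qf,f]\ge0$.
\end{proof}

\begin{theorem}\label{t:matrix}
The operator $A$ in \eqref{e:matrix} is non-negative over $\ol\C\setminus K$, and $\infty$ is not a singular critical point of $A$.
\end{theorem}

\begin{proof}
Let $\calU\supset K$ be open and bounded. Choose $c>d+r$ with $[-c,c]\subset\calU$, and let $\psi$ and $Q$ be as in Lemma~\ref{l:Q}. Then $\Delta_b:=\psi(\calU\cap\R)$ is an open neighborhood of $0$ in $(-1,1)$. For $m>\max\{1,\|Q\|\}$ the set $[-m,m]\setminus\Delta_b$ is the union of two compact sets $\Delta_\pm\subset\R^\pm$. By (a) and (d),
$$
\frakH=\frakL_b\,[\dotplus]\,\frakL_+\,[\dotplus]\,\frakL_-,\qquad\frakL_j:=E_Q(\Delta_j)\frakH,\quad j\in\{b,+,-\},
$$
and this decomposition reduces $A$. Each part $A_j:=A|\frakL_j$ is selfadjoint in $(\frakL_j,\product)$, so its real spectral points are approximate eigenvalues by \eqref{e:below}. Hence \eqref{e:map} and (b) give
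\begin{equation}\label{e:incl}
\psi\bigl(\sigma(A_j)\cap\R\bigr)\subset\sigma(Q|\frakL_j)\subset\ol{\Delta_j}.
\end{equation}

Put $E_\infty:=E_Q(\Delta_+\cup\Delta_-)$. By (c), $(\frakL_\pm,\pm\product)$ are Hilbert spaces. Thus $\sigma(A_\pm)$ is real, and $\sigma(A_\pm)\subset\R^\pm\setminus\calU$ by \eqref{e:incl}. It follows that $A_\infty=A_+\oplus A_-$ is non-negative with $\calU\subset\rho(A_\infty)$. Since $A_\infty$ is selfadjoint in the orthogonal sum of these two Hilbert spaces, its spectral projections are uniformly bounded, and $\infty$ is not a singular critical point.

The non-real spectrum of $A_b$ lies in $K$ by Lemma~\ref{l:est}. Its real spectrum lies in $\ol\calU$ by \eqref{e:incl}, because $\ol{\Delta_b}\subset\psi(\ol\calU\cap\R)$, the zeros of $\psi$ belong to $\calU$, and $\psi$ takes no other value twice.

It remains to show that $A_b$ is bounded. The Riesz projection for the compact set $\sigma(A_b)$ splits $A_b$ into a bounded operator and an operator $T$ with empty spectrum \cite[Theorem III.6.17]{K}. On the circle $|\la|=n\ge c$ we have $|\la^2-n^2|=2n|\Im\la|$. By \eqref{e:growth} the entire function $(\la^2-n^2)(T-\la)^{-1}$ is bounded by $2nC$ on this circle, so $\|T^{-1}\|\le2C/n$ by the maximum principle. Letting $n\to\infty$ we get $T^{-1}=0$, that is, $T$ acts in the trivial space.
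\end{proof}

\subsection{Proof of Theorem~\ref{t:1}}\label{ss:p1}

With a view to Theorem~\ref{t:2} we allow a general $G$ in place of $J$. Let \eqref{e:dec} be the decomposition belonging to $A_0$, and put $\wt J:=E_+-E_-$ and $(f,g)_\sim:=[\wt Jf,g]$. The norms $\|\cdot\|_\sim$ and $\|\cdot\|$ are equivalent. In the Hilbert space $(\calH,\hproduct_\sim)$ the operator $A_0$ is selfadjoint and $\wt J=\sgn(A_0)$. The functions $g_n(s):=\frac2\pi\int_{1/n}^n s(s^2+t^2)^{-1}dt$ are bounded by $1$ and tend pointwise to $\sgn(s)$. Hence the operators
\begin{equation}\label{e:sign}
g_n(A_0)=\frac1\pi\int_{1/n}^n\bigl((A_0+it)^{-1}+(A_0-it)^{-1}\bigr)\,dt
\end{equation}
are uniformly bounded and tend strongly to $\wt J$. So $\|\wt J\|\le\tau_0<\infty$, and $E_\pm=\frac12(I\pm\wt J)$ has norm at most $\frac{1+\tau_0}2$.

We claim that with $\kappa:=\frac{1+\tau_0}2\|G^{-1}\|$
\begin{equation}\label{e:kappa}
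\|f\|^2\le\kappa\|f\|_\sim^2\qquad\text{for }f\in\calH_+\text{ and for }f\in\calH_- .
\end{equation}
Indeed, let $f\in\calH_\pm$ and $h:=E_\pm G^{-1}f$. Then $[g,h]=(g,f)$ for all $g\in\calH_\pm$. The choice $g=h$ gives $\|h\|_\sim^2=|(h,f)|\le\kappa\|f\|^2$. The choice $g=f$ gives $\|f\|^2\le\|f\|_\sim\|h\|_\sim\le\sqrt\kappa\,\|f\|_\sim\|f\|$, as claimed.

Since $V$ is $\product$-selfadjoint, $A_0+V$ is represented in $(\calH,\hproduct_\sim)$ by a matrix of the form \eqref{e:matrix}, with selfadjoint $S_\pm=E_\pm(A_0+V)|\calH_\pm$ and $M=E_+V|\calH_-$. Let $\beta:=\max\{0,-\min\sigma(GV)\}$. For $f_\pm\in\calH_\pm\cap\dom A_0$ we obtain from \eqref{e:kappa}
\begin{align*}
\pm(S_\pm f_\pm,f_\pm)_\sim&=[(A_0+V)f_\pm,f_\pm]\ge(GVf_\pm,f_\pm)\ge-\kappa\beta\,\|f_\pm\|_\sim^2,\\
|(Mf_-,f_+)_\sim|&=|(GVf_-,f_+)|\le\kappa\|GV\|\,\|f_-\|_\sim\|f_+\|_\sim .
\end{align*}
Thus Theorem~\ref{t:matrix} applies to $A_0+V$ with
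\begin{equation}\label{e:rd}
r=\kappa\|GV\|,\qquad d=\kappa\beta .
\end{equation}
For $G=J$ this proves (ii), and the assertion on $\infty$ in both cases. It also shows $\rho(A_0+V)\ne\varnothing$, which is all that (i) requires.\qed

\subsection{Proof of Theorem~\ref{t:2}}\label{ss:p2}

Put $V:=-\eta G^{-1}$ and $A_0:=A-V$. As $GA_0\ge\eta-\gamma>0$, the operator $A_0$ is non-negative and $0\in\rho(A_0)$. In particular, $0$ is neither an eigenvalue nor a singular critical point of $A_0$, and $\tau_0=\tau_\eta$.

It is known that $\tau_\eta<\infty$ excludes a singular critical point at $\infty$, cf.\ \cite{V72}, and we include the argument. The operator $J_n:=\frac1\pi\int_{-n}^n(A_0-it)^{-1}dt$ satisfies
$$
[J_nf,f]=\frac2\pi\int_0^n\bigl[A_0(A_0-it)^{-1}f,(A_0-it)^{-1}f\bigr]\,dt\ge0 .
$$
It commutes with $P:=E_{A_0}(\Delta)$, where $\Delta=[1,n]$ or $\Delta=[-n,-1]$. In the Hilbert space $(P\calH,\pm\product)$ it acts as $\frac2\pi\arctan(nA_0^{-1})$, so that $\pm J_n\ge\frac12$ there. Hence
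$$
|[Pf,f]|\le2[J_nPf,Pf]\le2[J_nf,f],\qquad f\in\calH,
$$
and $\|GP\|\le2\|GJ_n\|$ stays bounded as $n\to\infty$.

Therefore Section~\ref{ss:p1} applies. Since $GV=-\eta$, \eqref{e:rd} reads $r=d=\eta\,\frac{1+\tau_\eta}2\|G^{-1}\|$.\qed

\section{A Sturm-Liouville operator with an indefinite weight}\label{s:app}

This section is an illustration and is not needed for the proofs above. The number $\tau_0$ entered \eqref{e:rd} only through \eqref{e:kappa}, and in examples one may verify \eqref{e:kappa} directly. Let $q\in L^\infty(\R)$ be real, let $J$ be multiplication by $\sgn(\cdot)$ in $L^2(\R)$, and let
$$
Af:=\sgn(\cdot)(-f''+qf),\qquad\dom A:=H^2(\R).
$$
With $5$ in place of $3$, the following statement is the first assertion of \cite[Theorem 4.2]{BPT13}. The further bound $|\Im\la|\le2\|q\|_\infty$ given there does not depend on the perturbation theorems. For other enclosures see \cite{CI21,P23}.

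\begin{corollary}
If $\essinf q<0$, then $A$ is non-negative over $\ol\C\setminus K_r((-d,d))$ with $r=3\|q\|_\infty$ and $d=-3\essinf q$.
\end{corollary}

\begin{proof}
The operator $A_0$ corresponding to $q=0$ is non-negative and injective, and by \cite{CN95} it has no singular critical points. So it suffices to prove \eqref{e:kappa} with $\kappa=3$. As the reflection $x\mapsto-x$ turns $A_0$ into $-A_0$, we need only consider $\calH_+$. We use a half-range expansion, cf.\ \cite{Be85}. For $k>0$ and $a\in C_0^\infty(\R^+)$ let
$$
e_k(x):=\begin{cases}\cos kx+\sin kx,&x\ge0,\\ e^{kx},&x<0,\end{cases}\qquad Ua:=\int_0^\infty a(k)e_k\,dk\in H^2(\R).
$$
For $x>0$ we have $e_k(x)e_l(x)=\cos((k-l)x)+\sin((k+l)x)$. Integrating against $e^{-\veps|x|}$ and letting $\veps\downarrow0$ we find
$$
\|Ua\|_{L^2(\R^+)}^2=\pi\|a\|^2+h(a),\qquad\|Ua\|_{L^2(\R^-)}^2=h(a):=\iint\frac{a(k)\ol{a(l)}}{k+l}\,dk\,dl .
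$$
By Hilbert's inequality $0\le h(a)\le\pi\|a\|^2$. Hence $U$ extends continuously to $L^2(\R^+)$, and $\|Ua\|^2\le3\pi\|a\|^2=3[Ua,Ua]$.

It remains to show $\ran U=\calH_+$. For $a\in C_0^\infty(\R^+)$ we have $A_0Ua=U(k^2a)$, so \eqref{e:sign} gives $\wt JUa=Ua$. Thus $\ran U\subset\calH_+$. The operator $a\mapsto(Ua)|_{\R^+}$ is selfadjoint in $L^2(\R^+)$ and satisfies $\|Ua\|_{L^2(\R^+)}^2\ge\pi\|a\|^2$, so it is surjective. Given $f\in\calH_+$, we can therefore choose $a$ such that $g:=f-Ua$ vanishes on $\R^+$. Then $g\in\calH_+$ and $[g,g]\le0$, whence $g=0$.
\end{proof}

\end{document}
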